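\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[An elementary bound for Sobolev norms]{Polynomial bounds for the
quintic NLS on generic tori: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Deng's theorem that the higher Sobolev
norms of small energy solutions to the quintic Schr\"odinger equation grow at
most polynomially on almost every rectangular three-dimensional torus. The proof
follows the function $t\mapsto\|u(t)\|_{L^\infty}$, and needs no decoupling,
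Diophantine approximation or adapted function spaces.
\end{abstract}

\maketitle

\section{Introduction}

We study the defocusing, energy critical equation
\begin{equation}\label{nls0}
(i\partial_t+\Delta)u=|u|^4u
\end{equation}
on the torus $\T^3_\lambda=\prod_{j=1}^3\R/\lambda_j\Z$ with side lengths
$\lambda=(\lambda_1,\lambda_2,\lambda_3)$. Its solutions conserve the energy
\[
E_\lambda[u]=\int_{\T^3_\lambda}\Big(\frac12|\nabla u|^2+\frac16|u|^6\Big)\dd x .
\]
Data in $H^1$ give rise to unique global solutions; see \cite{HTT,GOW,Str,KV}
for small data and \cite{IP,Str2} for large data. Deng \cite{D} showed that for
almost every $\lambda$, and for small energy, the $H^s$ norms of these solutions
are $O(|t|^{300(s-1)})$ as $|t|\to\infty$. The purpose of this paper is to prove
his theorem by elementary means, in the following form.

\begin{thm}\label{main}
For Lebesgue almost every $\lambda\in(\R^+)^3$ there is $\eta=\eta(\lambda)>0$
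with the following property. If $s>1$ and $u$ solves \eqref{nls0} with
$u(0)\in H^s(\T^3_\lambda)$ and $E_\lambda[u]\le\eta^2$, then
\begin{equation}\label{bound}
\|u(t)\|_{H^s}\lesssim
\begin{cases}
\|u(0)\|_{H^s},&|t|\le1,\\
\max\big(\|u(0)\|_{H^s},\,|t|^{127(s-1)}\big),&|t|\ge1,
\end{cases}
\end{equation}
with a constant that depends only on $\lambda$ and $s$. In particular
$\|u(t)\|_{H^s}\lesssim\max(\|u(0)\|_{H^s},|t|^{300(s-1)})$ for all $t\in\R$.
\end{thm}

\begin{rem}
The last assertion is Theorem 1.1 of \cite{D}. The contribution here is the
proof. The smaller exponent is a by-product and has not been optimized.
\end{rem}

\begin{rem}
Genericity enters only through the kernel bound \eqref{kfar}, which is false on
rational tori. We obtain it by averaging over the side lengths, so our argument
does not single out explicit tori, whereas some are indicated in \cite{D}. We do
not treat large energy.
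\end{rem}

\subsection{Background and main ideas}
Polynomial bounds for Sobolev norms go back to Bourgain \cite{B} and Staffilani
\cite{Staf}; for later developments see \cite{Soh,CKO,PTV,DG}. These works
concern energy subcritical equations, where one gains a negative power of the
frequency on every unit time interval. No such gain is available for
\eqref{nls0}. The idea of \cite{D} is to replace it by a scale invariant
spacetime bound for the high frequencies of $u$, valid on a long time interval.
The proof of that bound combines the linear estimates of \cite{DGG,KV}, which
rest on the decoupling theorem \cite{BD}, with a trilinear estimate in atomic
spaces, a resonance analysis in $X^{s,b}$, and a bootstrap that couples all
dyadic frequencies. It is then inserted into the upside-down $I$-method and
iterated over scales. The scheme has recently been adapted to a waveguide
\cite{DDMYY} and to four-dimensional tori \cite{Zhu}.

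We keep the division of \cite{D} into an energy estimate and a long time bound,
but phrase both in terms of the scalar function
\[
a(t)=\|u(t)\|_{L^\infty}.
\]
The logarithmic derivative of $\|u\|_{H^s}$ is $O(a^4)$, and
$\int_0^Ta^4\dd t\lesssim T$; this gives exponential growth. A modified energy
lets us replace $a^4$ by $a^3\|P_{>L}u\|_{L^\infty}$, at the price of an additive
error polynomial in $L$ and $T$. Take $L$ to be a large power of $T$. The times at
which $a\le T^{16}$ then contribute $O(1)$, by a subcritical estimate. The
critical part of the problem is thus reduced to the single inequality
\begin{equation}\label{key0}
\int_{\{t\in[0,T]\,:\,a(t)>T^{16}\}}a(t)^4\dd t\le1 .
\end{equation}

To prove \eqref{key0} we write Duhamel's formula for the frequency $K$ part of
$u(t)$, and sort the source times $t'$ into three classes. Those with
$a(t')>T^{16}$ reproduce the left side of \eqref{key0} with a small factor. Among
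the others, those with $t-t'\le1/K$ are handled by the Euclidean dispersive
bound. For $t-t'>1/K$ we gain a power of $K$ \emph{pointwise}, because $\nabla u$
solves a linear equation, and Parseval's identity controls the pairing of that
equation with the fundamental solution. All of this takes place at the level of
$H^1$. Consequently $\eta$ does not depend on $s$, and no iteration over scales
is needed.

Several ingredients are borrowed. From \cite{D} we take the gauge transform that
removes the mean of the potential, and the observation that a slowly varying
potential resonates only with a thin slab of frequencies (compare also
\cite{HTT}). Proposition \ref{bil} is an $L^2_t$ form of this observation. That
the kernel stays small for a long time on generic tori is due to \cite{DGG}.
Arguments of $TT^*$ type based on such kernel bounds appear in
\cite{KV,DGG,Zhu}, and \cite{KV} points out that generic tori allow shorter
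proofs. The norm $L^4_tL^\infty_x$ is familiar from the Euclidean problem
\cite{CKSTT}, and $L^p_tL^\infty_x$ norms were used on compact manifolds in
\cite{BGT}. Correcting an energy by a normal form is a standard device; see
\cite{Soh,CKO,PTV}.

\subsection{Notations}
We work on $\T^3=(\R/2\pi\Z)^3$ with its probability measure, and $\widehat f$
denotes the Fourier transform in space. The norm of $L^p_t(I;X)$ is written
$\|\cdot\|_{L^pX(I)}$. Implicit constants may depend on $\lambda$, but not on
$\eta$, $T$ or $u$. From now on, dependence on $s$ is always shown by a subscript.

The letters $K,L,M$ stand for elements of $\{1,2,4,\dots\}$. Fix a smooth even
function $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Let
$P_{\le K}$ be the multiplier with symbol $\prod_j\chi(k_j/K)$, and put
$P_{>K}=1-P_{\le K}$, $P_1=P_{\le1}$, and $P_K=P_{\le K}-P_{\le K/2}$ for
$K\ge2$. These operators are uniformly bounded on $L^p$, $1\le p\le\infty$, and
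$P_K=P_KP_{\le2K}$. We use Bernstein's inequalities
\begin{equation}\label{bern}
\begin{gathered}
\|P_{\le K}f\|_{L^\infty}\le\|\widehat{P_{\le K}f}\|_{\ell^1}
\lesssim K^{1/2}\|f\|_{H^1},\\
\|P_Kf\|_{L^p}\lesssim K^{-1}\|\nabla f\|_{L^p}\qquad(K\ge2,\ 1\le p\le\infty),
\end{gathered}
\end{equation}
and the usual product estimate (see \cite[Appendix A]{Tao})
\begin{equation}\label{prod}
\|f_1\cdots f_5\|_{H^s}\lesssim_s
\sum_{j=1}^5\|f_j\|_{H^s}\prod_{l\ne j}\|f_l\|_{L^\infty},\qquad s\ge0 .
\end{equation}
Throughout the paper $\gamma=1/32$.

\subsection{Plan of the paper}
Section \ref{prep} contains the linear and bilinear estimates and the reduction
to smooth solutions. The energy estimate is proved in Section \ref{energy}. In
Section \ref{long} we prove \eqref{key0} and deduce Theorem \ref{main}.

\section{Preparations}\label{prep}

After rescaling each coordinate, \eqref{nls0} becomes
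\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u):=|u|^4u\qquad\text{on }\R\times\T^3,
\end{equation}
where $\Delta$ now has symbol $-Q(k)$, with
\[
Q(k)=\beta_1k_1^2+\beta_2k_2^2+\beta_3k_3^2,\qquad\beta_j=(2\pi/\lambda_j)^2 .
\]
The map $\lambda\mapsto\beta$ is a diffeomorphism of $(\R^+)^3$, so it suffices
to treat almost every $\beta$. The conserved energy
$E[u]=\int(\frac12\sum_j\beta_j|\partial_ju|^2+\frac16|u|^6)\dd x$ is a constant
multiple of $E_\lambda[u]$.

\subsection{Linear estimates}
Let $\Gamma_K(t,x)$ be the convolution kernel of $e^{it\Delta}P_{\le2K}$, and let
$\kappa_K(t)=\|\Gamma_K(t)\|_{L^\infty}$.

\begin{prop}[Kernel bounds]\label{kernel}
For almost every $\beta$ the following hold, uniformly in $K$:
\begin{gather}
\kappa_K(t)\lesssim\min(K^3,|t|^{-3/2})\qquad\text{for }|t|\le1/K,\label{knear}\\
\int_{1/K\le|t|\le K^\gamma}\kappa_K(t)^2\dd t\lesssim K^{3+2\gamma}.\label{kfar}
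\end{gather}
\end{prop}

\begin{proof}
We have $\kappa_K(t)=\prod_j\theta(\beta_jt)$, where
\[
\theta(\tau)=\sup_y\Big|\sum_{n\in\Z}c_ne^{i(ny-n^2\tau)}\Big|\lesssim K,
\qquad c_n=\chi(n/2K).
\]
Expanding the square (Weyl differencing) and summing by parts twice in $n$ gives
\[
\theta(\tau)^2\le\sum_{|h|\le8K}\Big|\sum_nc_{n+h}c_ne^{-2inh\tau}\Big|
\lesssim\sum_{|h|\le8K}\Phi(h\tau),\qquad
\Phi(y)=\min\Big(K,\frac1{K\sin^2y}\Big).
\]
The function $\Phi$ is $\pi$-periodic, and its integral over a period is $O(1)$.

If $|t|\le1/K$, the points $h\beta_jt$ lie in an interval of length $O(1)$, on
which $\Phi$ has $O(1)$ monotone pieces. Comparing the sum with an integral
yields $\theta(\beta_jt)^2\lesssim K+|t|^{-1}\lesssim|t|^{-1}$. This proves
\eqref{knear} for every $\beta$.

If $|t|\ge1/K$, $h\ne0$ and $R\ge1$, then by periodicity
\[
\int_0^R\Phi(hbt)\dd b\lesssim R+|ht|^{-1}\le R+K/|h|,
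\]
with absolute constants. Summing over $h$, and adding the term $h=0$, we get
$\int_0^R\theta(bt)^2\dd b\lesssim RK\log(2K)$. By Fubini's theorem,
\[
\int_{[0,R]^3}\sum_KK^{-3-2\gamma}\int_{1/K\le|t|\le K^\gamma}
\kappa_K(t)^2\dd t\dd\beta\lesssim R^3\sum_KK^{-\gamma}\log^3(2K)<\infty .
\]
Since $R$ is arbitrary, the sum on the left is finite for almost every $\beta$.
This gives \eqref{kfar}.
\end{proof}

For the rest of the paper we fix such a $\beta$.

\begin{prop}[Long time Strichartz estimates]\label{stri}
If $I$ is an interval with $|I|\le K^\gamma$, then
\begin{align}
\|e^{it\Delta}P_Kf\|_{L^3L^\infty(I)}&\lesssim K^{-1/6}\|P_Kf\|_{H^1},\label{s3}\\
\|e^{it\Delta}P_{>K}f\|_{L^4L^\infty(I)}&\lesssim\|f\|_{H^1}.\label{s4}
\end{align}
\end{prop}

\begin{proof}
By Proposition \ref{kernel} and H\"older's inequality,
\[
\|\kappa_K\|_{L^{3/2}[-K^\gamma,K^\gamma]}
\lesssim K^{5/3}+K^{\gamma/6}K^{3/2+\gamma}\lesssim K^{5/3}.
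\]
Let $Uf=e^{it\Delta}P_{\le2K}^{1/2}f$ for $t\in I$. Then
$\|UU^*g(t)\|_{L^\infty}\le\int_I\kappa_K(t-t')\|g(t')\|_{L^1}\dd t'$, so by
Young's inequality $UU^*$ maps $L^{3/2}L^1$ to $L^3L^\infty$ with norm
$O(K^{5/3})$. Hence $U$ maps $L^2$ to $L^3L^\infty$ with norm $O(K^{5/6})$.
Applying $U$ to $P_Kf$ gives \eqref{s3}.

For $M>K$ put $f_M(t)=\|e^{it\Delta}P_Mf\|_{L^\infty}$ and $b_M=\|P_Mf\|_{H^1}$.
Then $f_M\lesssim M^{1/2}b_M$ by \eqref{bern}, and
$\|f_M\|_{L^3(I)}\lesssim M^{-1/6}b_M$ by \eqref{s3}. Expand the fourth power,
and place the lowest frequency in $L^\infty$ and the other three in $L^3$:
\[
\int_I\Big(\sum_Mf_M\Big)^4\dd t
\lesssim\sum_Mb_M\Big(\sum_{M'\ge M}(M/M')^{1/6}b_{M'}\Big)^3
\lesssim\sum_Mb_M^4\lesssim\|f\|_{H^1}^4 .
\]
The middle step uses H\"older's and Young's inequalities for sequences.
\end{proof}

Minkowski's inequality turns \eqref{s3} and \eqref{s4} into
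\begin{align}
\Big\|\int_I\|e^{i(t-t')\Delta}P_Kg(t')\|_{L^\infty}\dd t'\Big\|_{L^3_t(I)}
&\lesssim K^{-1/6}\|g\|_{L^1H^1(I)},\label{d3}\\
\Big\|\int_I\|e^{i(t-t')\Delta}P_{>K}g(t')\|_{L^\infty}\dd t'\Big\|_{L^4_t(I)}
&\lesssim\|g\|_{L^1H^1(I)}.\label{d4}
\end{align}
Since the norm is inside the integral, these also bound Duhamel integrals over
subsets of $I$ that depend on $t$.

\subsection{A bilinear estimate}

\begin{prop}\label{bil}
Let $T\ge1$, and let $\Psi(t,x)=\Gamma_K(t_0-t,x_0-x)$ for some $(t_0,x_0)$. If
$v$ is smooth and $(i\partial_t+\Delta)v=g$, then for every $k\in\Z^3$,
\begin{multline*}
\mathbf 1_{k\ne0}\big\|\widehat{\Psi v}(\cdot,k)\big\|_{L^2[0,T]}
+\big\|\widehat{\Psi\overline v}(\cdot,k)\big\|_{L^2[0,T]}\\
\lesssim KT^{1/2}\big(\|v(0)\|_{L^2}+\|g\|_{L^1L^2[0,T]}\big).
\end{multline*}
\end{prop}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume $v=e^{it\Delta}f$.
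Write $\Psi=\sum_nc_ne^{i(tQ(n)-n\cdot x)}$, where $|c_n|\le1$, and $c_n=0$ unless
$\max_j|n_j|\le4K$. Then
\begin{align*}
\widehat{\Psi v}(t,k)&=\sum_nc_n\widehat f(n+k)\,e^{it(Q(n)-Q(n+k))},\\
\widehat{\Psi\overline v}(t,k)&=\sum_nc_n\overline{\widehat f(-n-k)}\,
e^{it(Q(n)+Q(n+k))}.
\end{align*}
In the first sum $k\ne0$, and by symmetry we may assume $k_1\ne0$. Freeze
$(n_2,n_3)$. Up to a factor of modulus one, either sum takes the form
\[
\sum_{n_1}d_{n_1}e^{i\beta_1t\,p(n_1)},\qquad p(n_1)=n_1^2\mp(n_1+k_1)^2 .
\]
The polynomial $p$ is nonconstant, so it takes each of its integer values at most
twice. Parseval's identity on $O(T)$ periods bounds the $L^2[0,T]$ norm of this
sum by $O(T^{1/2}\|d\|_{\ell^2})$. Now sum over the $O(K^2)$ pairs $(n_2,n_3)$ by
Cauchy--Schwarz.
\end{proof}

\subsection{Global solutions}
Recall that $a(t)=\|u(t)\|_{L^\infty}$.

\begin{prop}\label{global}
Let $\eta>0$ be sufficiently small, and let $u(0)$ be smooth with
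$E[u(0)]\le2\eta^2$. Then \eqref{nls} has a smooth global solution, and
$\|u(t)\|_{H^1}\le\eps\le1$ for all $t$, where $\eps=C\eta^{1/3}$. Moreover, for
$s\ge1$, $t\ge0$ and $T\ge1$,
\begin{gather}
\|u(t)\|_{H^s}\le\|u(0)\|_{H^s}\exp\Big(C_s\int_0^ta^4\dd t'\Big),\qquad
\int_0^Ta^4\dd t\lesssim T,\label{crude}\\
\|P_{>L}u\|_{L^3L^\infty[0,T]}\lesssim L^{-1/6}T\qquad\text{if }T\le L^\gamma.
\label{sub}
\end{gather}
\end{prop}

\begin{proof}
As $H^2$ is an algebra, a solution exists for as long as its $H^2$ norm stays
bounded. By \eqref{prod},
\begin{equation}\label{tame}
\|F(u)\|_{H^s}\lesssim_sa^4\|u\|_{H^s},
\end{equation}
so the solution remains smooth and obeys the first bound in \eqref{crude}.
Conservation of energy gives $\|\nabla u\|_{L^2}\lesssim\eta$ and
$\|u\|_{L^2}\le\|u\|_{L^6}\lesssim\eta^{1/3}$, which is the $H^1$ bound.

Let $[t_0,t]$ be an interval of length at most $1$ within the lifespan, and put
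$y(t)=\|a\|_{L^4[t_0,t]}$. Use \eqref{bern} for $P_{\le1}u$, and \eqref{s4},
\eqref{d4} with $K=1$ for $P_{>1}u$. Together with \eqref{tame} they give
$y\lesssim\eps(1+y^4)$. Since $y$ is continuous and $y(t_0)=0$, we get $y\le1$ if
$\eps$ is small. This proves the second bound in \eqref{crude}, and hence
existence for all $t\ge0$. Negative times follow from the symmetry
$u(t)\mapsto\overline{u(-t)}$.

Finally $\|F(u)\|_{L^1H^1[0,T]}\lesssim T$, so \eqref{sub} follows by summing
\eqref{s3} and \eqref{d3} over $K>L$.
\end{proof}

It suffices to prove \eqref{bound} for the solutions in Proposition \ref{global}.
To see this, we recall that the solution in Theorem \ref{main} is, as in
\cite{D}, the unique one that lies locally in time in $C_tH^1\cap X^1$, where
$X^1$ is the space of \cite{HTT}; see \cite[Theorem 1.3]{KV}. The only property of
$X^1$ we need is that it contains every $u\in C_tH^1$ with
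$(i\partial_t+\Delta)u\in L^1_tH^1$; see \cite[Section 1.1]{KV}.

Given $f\in H^s$ with $E[f]\le\eta^2$, let $u^K$ be the smooth solution with data
$P_{\le K}f$, for large $K$. Since
\[
\partial_t\|u^K-u^M\|_{L^2}^2\lesssim
\big(\|u^K\|_{L^\infty}^4+\|u^M\|_{L^\infty}^4\big)\|u^K-u^M\|_{L^2}^2,
\]
\eqref{crude} shows that $u^K$ converges in $C_tL^2$ on bounded intervals. It is
bounded in $H^s$ there, so it converges in $C_tH^1$, and the limit $u$ solves
\eqref{nls}. By Fatou's lemma $u$ inherits \eqref{bound} from $u^K$, and lies
locally in $L^4_tL^\infty$. Thus $F(u)\in L^1_tH^1$ locally, and $u$ is the
solution with data $f$.

\section{Proof of Theorem \ref{main}}

In this section $u$ and $\eps$ are as in Proposition \ref{global}.

\subsection{The energy estimate: a normal form}\label{energy}

\begin{prop}\label{incr}
For each $s>1$ there is $T_0=T_0(s,\beta)\ge32$ such that, for all $T\ge T_0$ and
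all $L$,
\[
\sup_{0\le t\le T}\|u(t)\|_{H^s}\lesssim_s
\big(\|u(0)\|_{H^s}+(L^3T)^{s-1}\big)
\exp\Big(C_s\int_0^Ta^3\|P_{>L}u\|_{L^\infty}\dd t\Big).
\]
\end{prop}

\begin{proof}
Put $N=L^3T$, $u_1=P_{\le L}u$ and $u_2=P_{>L}u$. Expanding $F$ about $u_1$ gives
\[
F(u)=A_1u+B_1\overline u-4F(u_1)+\mathcal R,\qquad
A_1=3|u_1|^4,\quad B_1=2|u_1|^2u_1^2,
\]
where $\mathcal R$ is a sum of quintic monomials, each with at least two factors
from $\{u_2,\overline{u_2}\}$. By \eqref{prod},
$\|\mathcal R\|_{H^s}\lesssim_sa^3\|u_2\|_{L^\infty}\|u\|_{H^s}$.

The frequencies of $A_1$ and $B_1$ have size at most $16L\le N/2$, and those of
$F(u_1)$ at most $20L<N$. By \eqref{bern},
$\|\widehat{u_1}\|_{\ell^1}\lesssim L^{1/2}$. Since $L^{6/5}\subset H^{-1}$, the
equation gives $\|\partial_tu\|_{H^{-1}}\lesssim1$, and so
$\|\partial_t\widehat{u_1}\|_{\ell^1}\lesssim L^{5/2}$. Therefore
\begin{equation}\label{wiener}
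\|\widehat{A_1}\|_{\ell^1}+\|\widehat{B_1}\|_{\ell^1}\lesssim L^2,\qquad
\|\partial_t\widehat{B_1}\|_{\ell^1}\lesssim L^4 .
\end{equation}

Let $m(k)=\max(|k|^{2s}-N^{2s},0)$ and $\mathcal M=\sum_km(k)|\widehat u(k)|^2$.
Then
\[
\partial_t\mathcal M
=2\operatorname{Im}\sum_km(k)\widehat{F(u)}(k)\overline{\widehat u(k)}
=2\operatorname{Im}(Y+Z)+O_s\big(a^3\|u_2\|_{L^\infty}\|u\|_{H^s}^2\big),
\]
where
\begin{align*}
Y&=\sum_{k,k'}m(k)\widehat{A_1}(k-k')\,\widehat u(k')\overline{\widehat u(k)},\\
Z&=\sum_{k,k'}m(k)\widehat{B_1}(k+k')\,\overline{\widehat u(k')\widehat u(k)} .
\end{align*}
In all nonzero terms of these sums, and of those below, $|k|\sim|k'|\gtrsim N$.

As $A_1$ is real, $2i\operatorname{Im}Y$ is the same sum as $Y$ with $m(k)$
replaced by $m(k)-m(k')$. This difference is $O_s(LN^{-1}|k|^s|k'|^s)$. By
\eqref{wiener} and Young's inequality,
$|\operatorname{Im}Y|\lesssim_sL^3N^{-1}\|u\|_{H^s}^2$.

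The term $Z$ is nonresonant, and we cancel it with
\[
\mathcal C=\sum_{|k|>N}\sum_{k'}\frac{m(k)}{Q(k)+Q(k')}\,
\widehat{B_1}(k+k')\,\overline{\widehat u(k')\widehat u(k)} .
\]
The fraction is $O_s(N^{-2}|k|^s|k'|^s)$. Using
$\partial_t\widehat u=-iQ\widehat u-i\widehat{F(u)}$, \eqref{wiener} and
\eqref{tame}, we find
\[
|\mathcal C|\lesssim_sL^2N^{-2}\|u\|_{H^s}^2,\qquad
|\partial_t\mathcal C-iZ|\lesssim_sN^{-2}(L^4+L^2a^4)\|u\|_{H^s}^2 .
\]

Now set $\mathcal E=N^{2(s-1)}+\mathcal M+2\operatorname{Re}\mathcal C$. Because
$\|u\|_{H^1}\le1$ and $L^2N^{-2}\le T_0^{-2}$, we have
$\mathcal E\sim_sN^{2(s-1)}+\|u\|_{H^s}^2$ once $T_0$ is large. The terms in $Z$
cancel in $\partial_t\mathcal E$, leaving
\[
|\partial_t\mathcal E|\lesssim_s
\Big(a^3\|u_2\|_{L^\infty}+\frac{1+a^4}{T}\Big)\mathcal E .
\]
Gronwall's inequality and \eqref{crude} complete the proof.
\end{proof}

\subsection{The long time bound: large amplitudes}\label{long}

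\begin{prop}\label{key}
If $\eta$ is sufficiently small, depending only on $\beta$, then for every dyadic
$T\ge1$,
\[
\int_Ja^4\dd t\le1,\qquad\text{where }J=\{t\in[0,T]:a(t)>T^{16}\}.
\]
\end{prop}

We begin with a gauge transform. Put
\[
\omega(t)=3\int_{\T^3}|u|^4\dd x,\qquad
w=\exp\Big(i\int_0^t\omega\dd t'\Big)u,\qquad G=(|w|^4-\omega)w .
\]
Then $|w|=|u|$ and $(i\partial_t+\Delta)w=G$. For $v=\partial_jw$ we get
\begin{equation}\label{lin}
(i\partial_t+\Delta)v=\partial_jG=Av+B\overline v,\qquad
A=3|w|^4-\omega,\quad B=2|w|^2w^2,
\end{equation}
where $A$ has mean zero on $\T^3$. In $L^2$, both $A$ and $B$ have norm
$O(\|w\|_{L^8}^4)=O(a\|w\|_{L^6}^3)=O(a)$. In $H^1$ they have norm $O(a^3)$, and
hence in $H^{1/2}$ they have norm $O(a^2)$. Thus, using \eqref{crude},
\begin{gather}
\|G\|_{H^1}\lesssim\eps a^4,\qquad\|\nabla G\|_{L^1}\lesssim\eps a,\label{G}\\
\|G\|_{L^1H^1[0,T]}\lesssim\eps T,\qquad
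\|A\|_{L^2H^{1/2}[0,T]}+\|B\|_{L^2H^{1/2}[0,T]}\lesssim T^{1/2}.\label{GT}
\end{gather}

The next lemma is the main step. It improves on the bound $O(\eps TK^{1/2})$ that
Bernstein's inequality would give.

\begin{lem}\label{far}
Let $K\ge2$ and $1\le T\le K^\gamma$. If $t_0\le T$ and $S$ is a measurable subset
of $[0,t_0-1/K]$, then
\[
\Big\|\int_Se^{i(t_0-t)\Delta}P_KG(t)\dd t\Big\|_{L^\infty}
\lesssim\eps K^{1/3+2\gamma}.
\]
\end{lem}

\begin{proof}
By \eqref{bern},
$\|P_Kg\|_{L^\infty}\lesssim K^{-1}\|\nabla P_{\le2K}g\|_{L^\infty}$. In view of
\eqref{lin} it is therefore enough to show, for each $j$ and each $x_0$, that
\begin{equation}\label{pair}
\Big|\int_S\int_{\T^3}\Psi\,(Av+B\overline v)\dd x\dd t\Big|
\lesssim\eps K^{4/3+2\gamma},
\end{equation}
where $\Psi(t,x)=\Gamma_K(t_0-t,x_0-x)$. Define
\[
\sigma_k=\mathbf 1_{k\ne0}\big\|\widehat{\Psi v}(\cdot,k)\big\|_{L^2(S)}^2
+\big\|\widehat{\Psi\overline v}(\cdot,k)\big\|_{L^2(S)}^2 .
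\]
Since $\widehat A(t,0)=0$, Cauchy--Schwarz and \eqref{GT} bound the left side of
\eqref{pair} by a constant times
$T^{1/2}(\sum_k\langle k\rangle^{-1}\sigma_k)^{1/2}$.

We have two estimates for $\sigma_k$. Proposition \ref{bil} and \eqref{GT} give
\[
\sigma_k\lesssim\eps^2K^2T^3\le\eps^2K^{2+3\gamma},
\]
while Plancherel's theorem and \eqref{kfar} give
\[
\sum_k\sigma_k\le2\int_S\kappa_K(t_0-t)^2\|v(t)\|_{L^2}^2\dd t
\lesssim\eps^2K^{3+2\gamma}.
\]
Using the first for $|k|\le K^{1/3}$ and the second for $|k|>K^{1/3}$, we obtain
$\sum_k\langle k\rangle^{-1}\sigma_k\lesssim\eps^2K^{8/3+3\gamma}$. As
$T^{1/2}\le K^{\gamma/2}$, this proves \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $M=T^{32}$, so that $T=M^\gamma$ and $a\le M^{1/2}$ on $[0,T]\setminus J$. Put
$X(t)=\int_{J\cap[0,t]}a^4\dd t'$. For $t\in[0,T]$, Duhamel's formula reads
\[
w=P_{\le M}w+e^{it\Delta}P_{>M}w(0)-iw_J
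-i\sum_{K>M}\big(w_K^{\mathrm{near}}+w_K^{\mathrm{far}}\big).
\]
Here
\[
w_J(t)=\int_{J\cap[0,t]}e^{i(t-t')\Delta}P_{>M}G(t')\dd t',
\]
while $w_K^{\mathrm{near}}(t)$ and $w_K^{\mathrm{far}}(t)$ are the integrals of
$e^{i(t-t')\Delta}P_KG(t')$ over those $t'\in[0,t]\setminus J$ with $t-t'\le1/K$
and $t-t'>1/K$, respectively.

(1) \emph{The low frequencies and the near terms.} By \eqref{bern},
$\|P_{\le M}w\|_{L^\infty}\lesssim\eps M^{1/2}$. If $t'\notin J$ and
$0<\tau\le1/K$, then \eqref{bern}, \eqref{knear} and \eqref{G} give
\begin{align*}
\|e^{i\tau\Delta}P_KG(t')\|_{L^\infty}
&\lesssim\min\big(K^{1/2}\|G(t')\|_{H^1},\
\tau^{-3/2}K^{-1}\|\nabla G(t')\|_{L^1}\big)\\
&\lesssim\eps\min\big(K^{1/2}M^2,\ \tau^{-3/2}K^{-1}M^{1/2}\big).
\end{align*}
Integrating in $\tau$, and splitting at $\tau=1/(KM)$, we get
$\|w_K^{\mathrm{near}}(t)\|_{L^\infty}\lesssim\eps MK^{-1/2}$. The sum over $K>M$
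is $O(\eps M^{1/2})$.

(2) \emph{The linear term and $w_J$.} By \eqref{s4}, \eqref{d4} and \eqref{G},
for every $t_1\le T$,
\[
\|e^{it\Delta}P_{>M}w(0)\|_{L^4L^\infty[0,t_1]}+\|w_J\|_{L^4L^\infty[0,t_1]}
\lesssim\eps+\eps X(t_1).
\]

(3) \emph{The far terms.} Lemma \ref{far} bounds $w_K^{\mathrm{far}}$ in
$L^\infty L^\infty[0,T]$ by $O(\eps K^{1/3+2\gamma})$. By \eqref{d3} and
\eqref{GT}, its norm in $L^3L^\infty[0,T]$ is $O(\eps K^{-1/6+\gamma})$. Hence
\[
\|w_K^{\mathrm{far}}\|_{L^4L^\infty[0,T]}^4
\lesssim\eps^4K^{1/3+2\gamma}K^{-1/2+3\gamma}=\eps^4K^{-1/96},
\]
and so $\sum_{K>M}\|w_K^{\mathrm{far}}\|_{L^4L^\infty[0,T]}\lesssim\eps$.

Altogether $a(t)\le C\eps M^{1/2}+r(t)$, where
$\|r\|_{L^4[0,t_1]}\lesssim\eps(1+X(t_1))$. Choose $\eta$ so small that
$C\eps\le1/2$. On $J$ we have $a>M^{1/2}$, and therefore $a\le2r$. It follows that
\[
X(t_1)^{1/4}\lesssim\eps\big(1+X(t_1)\big),\qquad0\le t_1\le T .
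\]
For small $\eps$ this rules out the value $X(t_1)=1$. Since $X$ is continuous and
$X(0)=0$, we conclude that $X(T)<1$.
\end{proof}

The theorem now follows from one application of each of Propositions \ref{incr}
and \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eta$ as in Propositions \ref{global} and \ref{key}; neither choice involves
$s$. By time reversal we may assume $t\ge0$. If $t\le T_0$, then \eqref{crude}
gives $\|u(t)\|_{H^s}\lesssim_s\|u(0)\|_{H^s}$.

If $t>T_0$, choose a dyadic $T\in[t,2t)$, let $J$ be as in Proposition \ref{key},
and take $L=T^{42}$. Since $\|P_{>L}u\|_{L^\infty}\lesssim a$,
\[
\int_Ja^3\|P_{>L}u\|_{L^\infty}\dd t'\lesssim\int_Ja^4\dd t'\le1 .
\]
On $[0,T]\setminus J$ we have $a^{9/2}\le T^8a^4$. By H\"older's inequality,
\eqref{crude} and \eqref{sub},
\begin{align*}
\int_{[0,T]\setminus J}a^3\|P_{>L}u\|_{L^\infty}\dd t'
&\le\Big(T^8\int_0^Ta^4\dd t'\Big)^{2/3}\|P_{>L}u\|_{L^3L^\infty[0,T]}\\
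&\lesssim T^6\cdot L^{-1/6}T=1 .
\end{align*}
As $L^3T=T^{127}$, Proposition \ref{incr} yields
\[
\|u(t)\|_{H^s}\lesssim_s\|u(0)\|_{H^s}+T^{127(s-1)},
\]
which proves \eqref{bound}.
\end{proof}

\end{document}
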